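\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times,fullpage}

\newenvironment{proof}{\noindent\textbf{Proof: }\ignorespaces}{\hspace*{\fill}$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent\textbf{Proof of #1: }\ignorespaces}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\topic}[1]{\vspace{4pt}\noindent{\bf #1}}
\newcommand{\probA}{\mathfrak{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ent}{\mathsf{H}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\eum}{\mathsf{EUM}}
\newcommand{\val}{\mathsf{Val}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tchi}{\widetilde{\chi}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\dd}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Multiplicative Approximation of Expected Utility for\\ Stochastic Combinatorial Optimization Problems}
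\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider choosing a path, a spanning tree, a matching or a similar object $S$ so as to maximize the expected utility of its total weight $w(S)$, where the element weights are independent with arbitrary finite distributions. The basic example is to maximize the probability of meeting a deadline. Known approximation schemes for this example have additive error, so they give no guarantee when the optimum is small. Li and Deshpande asked whether nontrivial multiplicative guarantees exist. We prove the following.
\begin{enumerate}
\item If the exact version of the deterministic problem is solvable in pseudopolynomial time, then for every constant $\epsilon>0$ we can find in polynomial time a solution with $\Pr[w(S)\le(1+\epsilon)T]\ge(1-\epsilon)\max_{S'}\Pr[w(S')\le T]$, however small the maximum is. In fact, one list of polynomially many solutions has such a guarantee for all events and all utility functions on a given range.
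\item If the deadline is not relaxed, approximation within $N^{c}$ is NP-hard for some $c>0$, where $N$ is the input size. The same holds for several fixed Lipschitz utility functions and increasing utility functions.
\item Without any relaxation, ratio $2^{O(\log^4N)}$ is achievable in time $2^{O(\log^4N)}$. This holds for shortest paths with arbitrary weights and nonincreasing utility, and for acyclic paths, spanning trees and matchings with unary weights and an \emph{arbitrary} nonnegative utility function. In polynomial time, we achieve deadline probability $\opt^{1+\epsilon}/N^{O(1/\epsilon)}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A traveler with a deadline wants the route that is most likely to be on time. Suppose there are two routes of 100 links each, and one blocked link is enough to miss the deadline. Links are blocked independently, with probability $0.05$ on the first route and $0.15$ on the second. The first route succeeds with probability about $0.006$, and it is more than $60{,}000$ times better than the second. Yet an algorithm with additive error $0.01$ may return either one. Small probabilities arise whenever success depends on many independent events, and then only a multiplicative guarantee is informative.

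We study this issue for the \emph{expected utility maximization} problem ($\eum$) of Li and Deshpande~\cite{LD}. A deterministic problem $\probA$ specifies a ground set $U$ of $n$ elements and a family $\calF\subseteq 2^U$ of feasible solutions. The elements have independent nonnegative random weights $w_e$, and $w(S)=\sum_{e\in S}w_e$. For a utility function $\mu\ge 0$, we look for a solution attaining
$$\opt=\max_{S\in\calF}\Exp[\mu(w(S))].$$
The traveler has the threshold utility $\chi$, which is $1$ on $[0,1]$ and $0$ elsewhere. A continuous version is the ramp $\tchi$, which falls linearly from $1$ to $0$ on $[1,1+\delta]$.

For bounded, sufficiently smooth utility functions that vanish at infinity, Li and Deshpande find a solution of value $\opt-\epsilon$. Applied to the ramp, this gives
\begin{equation}\label{eq:additive}
\Pr[w(S)\le 1+\delta]\ \ge\ \max_{S'\in\calF}\Pr[w(S')\le 1]-\epsilon .
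\end{equation}
They ask whether this class of utility functions admits any nontrivial multiplicative approximation. They also give a polynomial time approximation scheme (PTAS) for increasing utility functions whose derivative lies between two positive constants, and ask whether this condition can be removed. We answer both questions.

\subsection{Our Contributions}

Each $w_e$ is given as a finite list of rational values $x$ and rational probabilities $p_e(x)$, and $N$ is the length of the input. In the \emph{exact version} of $\probA$, we get nonnegative integer weights and a target, and must find a feasible solution of exactly that weight if there is one. As in~\cite{LD}, we assume a pseudopolynomial algorithm for this task. Such algorithms exist for paths in acyclic graphs, spanning trees, knapsack and (with randomization) perfect matchings.

\topic{A scheme with relative error:}
Our first theorem makes the error in \eqref{eq:additive} relative, for all events at once. Let $A^{\delta}$ be the set of points within distance $\delta$ of a point of $A$.

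\begin{theorem}\label{thm:list}
Suppose the exact version of $\probA$ has a pseudopolynomial algorithm. Let $T>0$, let $\epsilon\in(0,1)$, and write $X_S=\min(w(S),T)$. In time $N^{\poly(1/\epsilon)}$ we can compute a list $\calL\subseteq\calF$ with the following property. For every $S^*\in\calF$ there is an $S\in\calL$ such that
$$\Pr[X_S\in A^{\epsilon T}]\ \ge\ (1-\epsilon)\Pr[X_{S^*}\in A]\qquad\text{for all }A\subseteq[0,T].$$
\end{theorem}

Let $\mu^{\delta}(x)=\sup\{\mu(y): y\ge0,\ |y-x|\le\delta\}$. For monotone $\mu$, this is a shift of $\mu$.

\begin{corollary}\label{cor:ptas}
Let $\probA$ be as above. Let $\mu\ge0$ be constant on $(T,\infty)$, and suppose the functions $\mu^\delta$ can be evaluated in polynomial time. In time $N^{\poly(1/\epsilon)}$ we can find $S\in\calF$ with $\Exp[\mu^{\epsilon T}(w(S))]\ge(1-\epsilon)\opt$. In particular, we can find $S$ with
$$\Pr[w(S)\le(1+\epsilon)T]\ \ge\ (1-\epsilon)\max_{S'\in\calF}\Pr[w(S')\le T],$$
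and we can find $S$ with $\Pr[w(S)\ge(1-\epsilon)T]\ge(1-\epsilon)\max_{S'\in\calF}\Pr[w(S')\ge T]$.
\end{corollary}

For a uniformly continuous $\mu$, the function $\mu^\delta$ is uniformly close to $\mu$ when $\delta$ is small. After cutting off the tail of $\mu$, the corollary therefore also gives an additive PTAS for the bounded utility functions of~\cite{LD}.

\topic{Hardness:}
With additive error, smoothness of $\mu$ makes the shift unnecessary. With relative error, it does not.

\begin{theorem}\label{thm:hard}
Let $\mu$ be one of $\chi$, $\tchi$ (for a fixed rational $\delta>0$), $2^{-x^2}$, $1/(1+x)$, $2^{-1/x}$ and $2^{\sqrt x}$. There is a constant $c>0$ such that approximating $\eum$ within a factor $N^c$ is NP-hard for paths in acyclic graphs, for spanning trees and for perfect matchings.
\end{theorem}

The functions $\tchi$ and $1/(1+x)$ are the running examples of~\cite{LD}. The last two functions are increasing. The slope of the first is bounded above, and the slope of the second is bounded away from zero. So neither bound on the derivative can simply be dropped from the PTAS of~\cite{LD}.

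\topic{No relaxation:}
Probabilities can be exponentially small, so one might expect the hardness factor to be exponential too. We show that it is not, in two settings.
\begin{enumerate}
\item[(I)] The weights are integers written in unary. The exact version of $\probA$ has a pseudopolynomial algorithm, and $\probA$ allows \emph{parallel copies}: an element may be replaced by several copies, and a solution that used the element then uses any one of them. All the problems listed above qualify.
\item[(P)] $\calF$ is the set of $s$-$t$ paths in an acyclic graph. The weights are arbitrary rationals written in binary.
\end{enumerate}

\begin{theorem}\label{thm:quasi}
In setting (I), let $\mu$ be any nonnegative function, given by a table of its values. In setting (P), let $\mu$ be any nonnegative, nonincreasing, rational-valued function computable in polynomial time. In time $2^{O(\log^4N)}$ we can find $S\in\calF$ with
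$$\Exp[\mu(w(S))]\ \ge\ 2^{-O(\log^4N)}\,\opt .$$
\end{theorem}

The hard instances for the threshold utility lie in both settings. Hence, unless NP has quasi-polynomial algorithms, the best ratio achievable in quasi-polynomial time is at least polynomial and at most quasi-polynomial. In polynomial time, we can still get the exponent of a small probability asymptotically right.

\begin{theorem}\label{thm:exponent}
In setting (I) or (P), let $\max_{S'\in\calF}\Pr[w(S')\le T]=2^{-I}>0$. In polynomial time we can find $S\in\calF$ with
$$\Pr[w(S)\le T]\ \ge\ 2^{-I-O(\sqrt{I\log N}+\log N)} .$$
This is at least $(2^{-I})^{1+\epsilon}/N^{O(1/\epsilon)}$ for every $\epsilon\in(0,1)$.
\end{theorem}

For nonincreasing utility functions, all results on paths extend to graphs with cycles (Section~\ref{sec:app}).

\subsection{Related Work}

The study of path lengths in graphs with random weights goes back at least to Frank~\cite{Frank}. Exact or multiplicative guarantees are known when the utility or the distributions have special structure. Loui~\cite{Loui} treated linear and exponential utility. Nikolova et al.~\cite{NKBM} and Nikolova~\cite{Nik} treated the threshold utility for Gaussian weights, when the optimal probability is at least $1/2$. For concave increasing utility functions, a PTAS is due to Bhalgat and Khanna~\cite{BK}; see also~\cite{LD}.

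For general distributions, the closest works are~\cite{LD}, which expands the utility function into exponentials, and Li and Yuan~\cite{LY}, which uses Poisson approximation. Both prove \eqref{eq:additive}, and the second does so for a wider class of problems. Bhalgat, Goel and Khanna~\cite{BGK} obtained a similar guarantee for knapsack. Later work removed the relaxation of the threshold in particular cases. Daskalakis et al.~\cite{DDDMS} did so for fault-tolerant storage, De~\cite{De} and De, Khanna and White~\cite{DKW} for knapsack, and Aziz et al.~\cite{AGLP} for matchings with Bernoulli weights. These results also lose an additive term in the probability. For one fixed set $S$, Li and Shi~\cite{LS} estimate $\Pr[w(S)\le T]$ within a factor $1\pm\epsilon$ in time $\poly(N/\epsilon)$. We use their algorithm to compare candidates. We know of no earlier algorithm that maximizes arbitrarily small threshold probabilities over $\calF$, for general distributions, with a subexponential ratio.

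Our proofs borrow several ideas. The reduction from many linear objectives to the exact version is due to Papadimitriou and Yannakakis~\cite{PY}. Separating small and large values and guessing heavy elements follows~\cite{BGK,LY}. We also use the classical exponential change of measure, and color coding~\cite{AYZ}. The hardness gadget uses convexity as in Behrend's construction~\cite{Behrend}. Estimating the number of integer points by maximum entropy is the approach of Barvinok and Hartigan~\cite{BH}. Our estimate combines the linear programming proof of the Shapley--Folkman lemma (see~\cite{Starr} for the lemma) with Gumbel perturbations as in~\cite{HJ}. Conditioning on a random subset to reduce correlation appears in~\cite{RT,Austin}. Almost-periods of sums~\cite{CS} and dissociated sets~\cite{TV} come from additive combinatorics. We prove the statements of this kind that we need.

\section{An Overview of Our Approach}

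The exact algorithm can handle vector weights. If the weights lie in $\{-V,\dots,V\}^k$, we add $V$ to each coordinate, append a coordinate that counts the elements, and read the coordinates as digits in base $2nV+1$. A solution with a prescribed total is then found in time $(NV)^{O(k)}$. So it suffices to find a few additive quantities that certify a large expected utility. The certificate must be valid for every solution, but it only has to be tight for the optimal one.

\begin{enumerate}
\item For Theorem~\ref{thm:list}, only a constant number of elements take large values, and we separate them by hashing. For the small values, the Chernoff bound is tight up to a factor $1-\epsilon$ once the sum may move by $O(\epsilon T)$. The Chernoff bound is a product over the elements, so its logarithm is additive (Section~\ref{sec:list}).
\item Without relaxation, we count the realizations that meet the target. A sum of entropies bounds the logarithm of this count from above. The bound is nearly attained if a few elements are allowed to make an error. For thresholds, we can pay for this error directly, which gives Theorem~\ref{thm:exponent} (Section~\ref{sec:entropy}).
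\item For Theorem~\ref{thm:quasi}, we repair the error. We show that a large part of the relevant realizations of the optimal solution is close to a product distribution. It follows that the optimal solution contains $O(\log^3N)$ elements whose values can be changed to cancel the error. The algorithm guesses these elements (Section~\ref{sec:quasi}).
\end{enumerate}
Theorem~\ref{thm:hard} is proved in Section~\ref{sec:hard}, independently of the rest.

\section{Proof of Theorem~\ref{thm:list}}\label{sec:list}

We scale so that $T=1$ and assume that $1/\epsilon$ is a large integer. It is enough to prove the theorem with $O(\epsilon)$ in place of $\epsilon$. We make two assumptions.
\begin{enumerate}
\item[S1.] Every value is a multiple of $\epsilon/n$ in $[0,1]$. Truncating and rounding down achieves this and moves each $X_S$ by at most $\epsilon$.
\item[S2.] $p_e(0)>0$ for every $e$. Let $p$ be the smallest positive $p_e(x)$, and reset each weight to $0$ independently with probability $\epsilon p^n/n$. This changes the probability of any event by at most $\epsilon p^n$. Every positive probability was at least $p^n$, so the relative loss in the theorem is $O(\epsilon)$.
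\end{enumerate}
Let $p_{\min}$ be the smallest positive $p_e(x)$ after these steps. Then $\ln(1/p_{\min})\le\poly(N/\epsilon)$. Our parameters are
$$M=\frac4\epsilon,\qquad \eta=\frac{\epsilon^4}{8},\qquad K=\frac1\eta+\frac{M}{\eta\epsilon},\qquad \theta=\frac{\epsilon}{K}.$$
A value $x$ is \emph{small} if $x\le\eta$. Otherwise it is \emph{large}, and its \emph{class} is $\lfloor x/\theta\rfloor$.

\subsection{Small Values}

For $D\subseteq U$, define the measure
$$\nu_D(J)=\Pr[w_e\text{ is small for all }e\in D,\text{ and }w(D)\in J].$$
For a real number $\lambda$, called a \emph{tilt}, let $m_e(\lambda)$ be the mean of the distribution on small values proportional to $p_e(x)e^{\lambda x}$. This function is continuous and nondecreasing. Its limits are $m_e(-\infty)=0$ and $m_e(\infty)$, the largest small value of $w_e$. For finite $\lambda$, let
$$a_e(\lambda)=\sum_{x\text{ small}}p_e(x)e^{\lambda(x-m_e(\lambda))}.$$
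Write $m_D=\sum_{e\in D}m_e$ and $a_D=\prod_{e\in D}a_e$. Then
\begin{equation}\label{eq:min}
a_D(\lambda)=\int e^{\lambda(y-m_D(\lambda))}\,\dd\nu_D(y)=\min_{\tau\in\mathbb R}\int e^{\tau(y-m_D(\lambda))}\,\dd\nu_D(y),
\end{equation}
because the last integral is convex in $\tau$ and has zero derivative at $\tau=\lambda$. Note that $a_D(0)$ is the total mass of $\nu_D$, and that $p_{\min}\le a_e(\lambda)\le1$.

\begin{lemma}\label{lm:small}
Let $\lambda$ be finite and let $m=m_D(\lambda)$.
\begin{enumerate}
\item If $\lambda\le0$ then $\nu_D([0,m])\le a_D(\lambda)$. If $\lambda\ge0$ then $\nu_D([m,\infty))\le a_D(\lambda)$.
\item If $m\le M+\epsilon$ then $\nu_D([m-2\epsilon,m+2\epsilon])\ge(1-\epsilon)a_D(\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 holds because $e^{\lambda(y-m)}\ge1$ on the stated intervals. For part 2, let $\tau=0$ if $|m_D(0)-m|\le\epsilon$. Otherwise choose $\tau$ between $0$ and $\lambda$ with $|m_D(\tau)-m|=\epsilon$. In both cases, the interval $J=[m_D(\tau)-\epsilon,m_D(\tau)+\epsilon]$ lies in $[m-2\epsilon,m+2\epsilon]$, and $\tau(y-m)\le0$ for $y\in J$.

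The probability measure proportional to $e^{\tau y}\dd\nu_D(y)$ is the law of a sum of independent variables in $[0,\eta]$. Its mean is $m_D(\tau)\le2M$, so its variance is at most $2M\eta=\epsilon^3$. By Chebyshev's inequality, it gives $J$ mass at least $1-\epsilon$. With \eqref{eq:min}, we get
$$\nu_D(J)\ \ge\int_J e^{\tau(y-m)}\dd\nu_D(y)\ \ge\ (1-\epsilon)\int e^{\tau(y-m)}\dd\nu_D(y)\ \ge\ (1-\epsilon)a_D(\lambda),$$
as required.
\end{proof}

Let $\Lambda=\lceil(n/\epsilon)\ln(n/(\epsilon p_{\min}))\rceil$. Let $\Gamma$ consist of $\pm\infty$ and the multiples of $\epsilon/n$ in $[-\Lambda,\Lambda]$, so $|\Gamma|\le\poly(N/\epsilon)$. The derivative of $m_e$ is a variance, which is at most $1$. By S1, $m_e(\pm\Lambda)$ is within $e^{-\Lambda\epsilon/n}/p_{\min}\le\epsilon/n$ of $m_e(\pm\infty)$. Hence every $m_D$ grows by at most $\epsilon$ between consecutive points of $\Gamma$.

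\subsection{The Algorithm}

We use the following form of the technique of~\cite{PY}. For $f:U\to\mathbb{R}$, write $f(S)=\sum_{e\in S}f(e)$.

\begin{lemma}\label{lm:match}
Given $f_1,\dots,f_k:U\to\mathbb{Q}_{\ge0}$ and $\zeta\in(0,1)$, we can compute in time $(N/\zeta)^{O(k)}$ a list that contains, for every $S^*\in\calF$, a solution $S$ with $|f_i(S)-f_i(S^*)|\le\zeta f_i(S^*)$ for all $i$.
\end{lemma}
\begin{proof}
Guess $F_i=\max_{e\in S^*}f_i(e)$ for each $i$. Forbid the elements that exceed some $F_i$, using an extra coordinate whose total must be $0$. Give each other element the coordinates $\lfloor nf_i(e)/(\zeta F_i)\rfloor$, or $0$ if $F_i=0$. Run the exact algorithm for every possible total. For the total of $S^*$, it returns an $S$ with $|f_i(S)-f_i(S^*)|\le\zeta F_i\le\zeta f_i(S^*)$.
\end{proof}

The algorithm tries all possibilities for the guesses below.
\begin{enumerate}
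\item Guess a set $\Gamma^*\subseteq\Gamma$ of $O(M/\epsilon)$ tilts, and let $\lmax$ be the largest. Call $e$ \emph{heavy} if $m_e(\lmax)>\theta$, and \emph{light} otherwise.
\item Guess a set $H$ of at most $M/\theta$ heavy elements. Each of them forms its own \emph{bucket}. The other heavy elements are in no bucket.
\item Guess a function that hashes the light elements into $Q=2K^2/\epsilon^2$ further buckets. It is taken from a family of size $\poly(nQ)$ in which any two elements collide with probability at most $1/Q$~\cite{CW}.
\item Apply Lemma~\ref{lm:match} and add the resulting solutions to $\calL$. The functions are $\Exp[w_e]$ and, for every finite $\lambda\in\Gamma^*$, every bucket $b$ and every class $j$,
$$m_e(\lambda),\qquad-\ln a_e(\lambda),\qquad r_{b,j,\lambda}(e)=\mathbf 1[e\in b]\cdot\frac{\Pr[w_e\text{ is large of class }j]}{a_e(\lambda)} .$$
\end{enumerate}
Here $\zeta=1/\poly(N/\epsilon)$ is sufficiently small. We compute $r_{b,j,\lambda}(e)$ with relative error $\zeta$, and $m_e(\lambda)$ and $\ln a_e(\lambda)$ with additive error $\zeta$. There are $\poly(1/\epsilon)$ functions and $N^{\poly(1/\epsilon)}$ guesses, which gives the running time.

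\subsection{The Analysis}

Fix $S^*\in\calF$. We first specify the right guesses.

Consider the tilts $\lambda\in\Gamma$ with $m_{S^*}(\lambda)\le M$. For each integer $i$, put into $\Gamma^*$ the first and the last of them with $m_{S^*}(\lambda)\in[i\epsilon,(i+1)\epsilon)$. Also put in $0$ if $m_{S^*}(0)\le M$. Then $-\infty\in\Gamma^*$, and $m_{S^*}$ grows by at most $\epsilon$ between consecutive points of $\Gamma^*$. Moreover, either $\lmax=\infty$ or $m_{S^*}(\lmax)>M-\epsilon$. Let $H$ be the set of heavy elements of $S^*$. It has at most $M/\theta$ members.

Divide $[0,1]$ into \emph{cells}: the intervals $[i\epsilon,(i+1)\epsilon)$ and the point $\{1\}$. A realization of $S^*$ has a \emph{collision} if it has at most $K$ large values and two of them come from one bucket. Sum $\Pr[\text{collision}\mid X_{S^*}\in J]$ over the cells $J$ of positive probability. For a random hash function, this sum has expectation at most $(2/\epsilon)K^2/Q=\epsilon$. We choose a hash function for which it is at most $\epsilon$. Then
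\begin{equation}\label{eq:collision}
\Pr[\text{collision and }X_{S^*}\in A]\le\epsilon\Pr[X_{S^*}\in A]\qquad\text{for every union $A$ of cells.}
\end{equation}

A \emph{pattern} $\sigma$ is a set of at most $K$ pairs (bucket, class) with distinct buckets. An \emph{outcome} of $\sigma$ in a solution $S$ selects, for each $(b,j)\in\sigma$, an element $e\in S\cap b$ and a large value $x_e$ of class $j$. We write $B$ for the set of selected elements and $x(B)=\sum_{e\in B}x_e$. Define
\begin{equation}\label{eq:val}
\val_S(\sigma,\lambda)=\sum_{\text{outcomes}}a_{S\setminus B}(\lambda)\prod_{e\in B}p_e(x_e)\ =\ a_S(\lambda)\prod_{(b,j)\in\sigma}r_{b,j,\lambda}(S).
\end{equation}
Let $S\in\calL$ be the solution that Lemma~\ref{lm:match} provides for $S^*$ under these guesses. Recall that $-\ln a_{S^*}(\lambda)\le\poly(N/\epsilon)$. By the choice of $\zeta$, for all patterns $\sigma$ and all finite $\lambda\in\Gamma^*$,
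\begin{equation}\label{eq:match}
\Exp[w(S)]\ge\tfrac12\Exp[w(S^*)],\quad |m_S(\lambda)-m_{S^*}(\lambda)|\le\epsilon,\quad \val_S(\sigma,\lambda)\ge(1-\epsilon)\val_{S^*}(\sigma,\lambda).
\end{equation}

We compare $S$ with $S^*$ one pattern at a time. Let $E_\sigma(S)$ be the event that the large values realized in $S$ form an outcome of $\sigma$. For $A\subseteq[0,1]$, let $\tA=\{y\ge0:\min(y,1)\in A\}$.

\begin{lemma}\label{lm:pattern}
Suppose that $1\notin A$ or $\Exp[w(S^*)]\le M$. For every pattern $\sigma$,
$$\Pr[E_\sigma(S),\ X_S\in A^{12\epsilon}]\ \ge\ (1-\epsilon)^2\Pr[E_\sigma(S^*),\ X_{S^*}\in A].$$
\end{lemma}
\begin{proof}
We may assume that $\sigma$ has an outcome in $S^*$. Let $H_\sigma$ be the set of heavy elements whose buckets occur in $\sigma$, and put
$$u(\lambda)=\sum_{(b,j)\in\sigma}j\theta+m_{S^*\setminus H_\sigma}(\lambda).$$
Along $\Gamma^*$, the function $u$ is nondecreasing with steps of at most $\epsilon$. In any outcome, $x(B)$ exceeds the first sum by at most $K\theta=\epsilon$, and the light elements of $B$ contribute at most $K\theta=\epsilon$ to $m_B(\lambda)$. So for every outcome in $S^*$ and every $\lambda\in\Gamma^*$,
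\begin{equation}\label{eq:loc}
|x(B)+m_{S^*\setminus B}(\lambda)-u(\lambda)|\le\epsilon.
\end{equation}
By \eqref{eq:match}, the same holds for outcomes in $S$ and finite $\lambda\in\Gamma^*$, with $S$ in place of $S^*$ and $2\epsilon$ in place of $\epsilon$. Large values exceed small ones, so $x(B)\ge m_B(\lambda)$. Hence, if $\lmax\ne\infty$, then \eqref{eq:loc} gives $u(\lmax)\ge m_{S^*}(\lmax)-\epsilon>2$.

The probability on the right side of the lemma is
$$P=\sum_{\text{outcomes in }S^*}\nu_{S^*\setminus B}(\tA-x(B))\prod_{e\in B}p_e(x_e).$$
We claim that there is a set $\Gamma_\sigma\subseteq\Gamma^*$ of at most two finite tilts such that
\begin{enumerate}
\item[(a)] $P\le\sum_{\lambda\in\Gamma_\sigma}\val_{S^*}(\sigma,\lambda)$;
\item[(b)] the distance from $u(\lambda)$ to $\tA$ is at most $7\epsilon$ for each $\lambda\in\Gamma_\sigma$;
\item[(c)] if there are two tilts, their values of $u$ differ by more than $8\epsilon$.
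\end{enumerate}
If $0\in\Gamma^*$ and the distance from $u(0)$ to $\tA$ is at most $7\epsilon$, take $\Gamma_\sigma=\{0\}$. If $0\in\Gamma^*$ and the distance is larger, split $\tA$ into the part $\tA^-$ below $u(0)$ and the part $\tA^+$ above it. If $0\notin\Gamma^*$, then $\lmax<0$ and $\Exp[w(S^*)]\ge m_{S^*}(0)>M$. Then $\tA\subseteq[0,1)$ by assumption, and we put $\tA^-=\tA$ and $\tA^+=\emptyset$. Each nonempty part contributes at most one tilt.

Let $\alpha=\sup\tA^-$, and let $\lambda^-$ be the first tilt in $\Gamma^*$ with $u(\lambda^-)>\alpha+\epsilon$. It exists and is at most $0$. By \eqref{eq:loc}, every outcome in $S^*$ has $x(B)+m_{S^*\setminus B}(\lambda^-)>\alpha$. If $\lambda^-=-\infty$, this says that $\tA^-$ contributes nothing to $P$. Otherwise $u(\lambda^-)\le\alpha+2\epsilon$, and we put $\lambda^-$ into $\Gamma_\sigma$. By Lemma~\ref{lm:small}(1), $\tA^-$ contributes at most $\val_{S^*}(\sigma,\lambda^-)$.

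Let $\beta=\inf\tA^+$. We have $\beta\le1$: if $\tA$ meets $[1,\infty)$, then it contains this ray, and so $u(0)<1$. Let $\lambda^+\ge0$ be the last tilt in $\Gamma^*$ with $u(\lambda^+)<\beta-\epsilon$. Every outcome in $S^*$ has $x(B)+m_{S^*\setminus B}(\lambda^+)<\beta$. If $\lambda^+=\lmax$, then $u(\lmax)<2$, so $\lambda^+=\infty$ and $\tA^+$ contributes nothing. Otherwise $u(\lambda^+)\ge\beta-2\epsilon$, and we put $\lambda^+$ into $\Gamma_\sigma$. Again $\tA^+$ contributes at most $\val_{S^*}(\sigma,\lambda^+)$. If both tilts are used, then $u(\lambda^+)-u(\lambda^-)\ge\beta-\alpha-4\epsilon>8\epsilon$. This proves the claim.

Now let $\lambda\in\Gamma_\sigma$. Apply Lemma~\ref{lm:small}(2) to $D=S\setminus B$ for each outcome in $S$. With \eqref{eq:val} and \eqref{eq:match}, this gives
$$\Pr[E_\sigma(S),\ |w(S)-u(\lambda)|\le4\epsilon]\ \ge\ (1-\epsilon)\val_S(\sigma,\lambda)\ \ge\ (1-\epsilon)^2\val_{S^*}(\sigma,\lambda).$$
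These events are disjoint by (c), and they imply $X_S\in A^{12\epsilon}$ by (b). The lemma follows from (a).
\end{proof}

\begin{proofof}{Theorem~\ref{thm:list}}
The solution $S$ depends only on $S^*$. Given $A$, we enlarge it to a union of cells, which adds $\epsilon$ to the radius.

Suppose first that $1\in A$ and $\Exp[w(S^*)]>M$. Then $\Exp[w(S)]\ge2/\epsilon$. The variance of $w(S)$ is at most its mean, so Chebyshev's inequality gives $\Pr[X_S=1]\ge1-2\epsilon$, and we are done.

Otherwise, let $Z$ be the number of large values realized in $S^*$. Note that $Z\ge1/\eta$ implies $X_{S^*}=1$. So if $1\notin A$, the event $X_{S^*}\in A$ implies $Z\le K$. If $1\in A$, then $\Exp[Z]\le M/\eta$. Reveal the weights in order until $1/\eta$ large values have appeared, and apply Markov's inequality to the remaining elements. This gives $\Pr[Z>K]\le\epsilon\Pr[Z\ge1/\eta]\le\epsilon\Pr[X_{S^*}\in A]$.

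A realization with $Z\le K$ and no collision lies in some $E_\sigma(S^*)$. By \eqref{eq:collision},
$$\sum_\sigma\Pr[E_\sigma(S^*),\ X_{S^*}\in A]\ \ge\ (1-2\epsilon)\Pr[X_{S^*}\in A].$$
The events $E_\sigma(S)$ are disjoint, so summing Lemma~\ref{lm:pattern} over $\sigma$ completes the proof.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:ptas}}
Let $\delta=\epsilon T/3$, and apply Theorem~\ref{thm:list} with $2T$ and $\epsilon/6$. Integrating its inequality over the level sets of $\mu$ shows that some $S\in\calL$ has $\Exp[\mu^\delta(w(S))]\ge(1-\epsilon)\opt$. Let $\bar w_e$ be $w_e$ truncated at $3T$ and rounded down to a multiple of $\delta/n$. Then $\mu^{\delta}(w(S))\le\mu^{2\delta}(\bar w(S))\le\mu^{3\delta}(w(S))$. We compute the expectation of the middle term by convolution for each $S\in\calL$, and return the best solution.
\end{proofof}

\section{Hardness of Approximation}\label{sec:hard}

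We reduce from maximum independent set. For every $\gamma>0$, it is NP-hard to approximate this problem within $k^{1-\gamma}$ on graphs with $k$ vertices~\cite{Zuck}.

Let $G$ have vertices $1,\dots,k$ and $m\ge1$ edges. Each edge of $G$ becomes a \emph{stage} with two elements, one for each endpoint. A solution $S$ takes one element from every stage, and we say that it \emph{deletes} the corresponding endpoint. The vertices that are never deleted form an independent set, whose size we denote by $\iota(S)$. The maximum of $\iota(S)$ is the independence number of $G$. If the stages are bundles of parallel edges joined in series, the solutions are both the $s$-$t$ paths and the spanning trees. If the bundles are disjoint, they are the perfect matchings.

We choose distributions for which the expected utility is nearly proportional to $\iota(S)$. Call $\mu$ \emph{peaked} if, given positive integers $T$ and $\rho$ in unary, we can compute in polynomial time rationals $s,z>0$ such that $\mu(sT)>0$ and
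$$\psi(y):=\frac{z^y\mu(sy)}{z^T\mu(sT)}\le2^{-\rho}\qquad\text{for all integers }y\ge0,\ y\ne T .$$
The following table shows that five of our six functions are peaked. We set $2^{-1/x}=0$ at $x=0$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
$\mu$ & $s$ & $z$ & \\ \hline
$\chi$ & $1/T$ & $2^\rho$ & $\psi(y)=0$ for $y>T$\\
$\tchi$ & $(1+\delta)/(T+1)$ & $(T+1)2^\rho$ & $\psi(y)=0$ for $y>T$, and $\mu(sT)\ge\frac1{T+1}$\\
$2^{-x^2}$ & $\rho$ & $2^{2T\rho^2}$ & $\log_2\psi(y)=-\rho^2(y-T)^2$\\
$2^{-1/x}$ & $1/(\rho(T+1)T^2)$ & $2^{-\rho(T+1)}$ & $\log_2\psi(y)=-\rho(T+1)(y-T)^2/y$\\
$2^{\sqrt x}$ & $256\rho^2T^3$ & $2^{-8\rho T}$ & $\log_2\psi(y)=-8\rho T(\sqrt y-\sqrt T)^2$
\end{tabular}
\end{center}

\begin{lemma}\label{lm:gadget}
Suppose $\mu$ is peaked or $\mu(x)=1/(1+x)$. In polynomial time we can construct distributions, possibly adding one stage with a single element, such that for some $\kappa>0$ and all solutions $S$,
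$$\tfrac12\iota(S)\ \le\ \Exp[\mu(w(S))]/\kappa\ \le\ \iota(S)+\tfrac12 .$$
\end{lemma}
\begin{proof}
Suppose $\mu$ is peaked. For a vertex $u$, let $f(u)=u+mku^2$. Put
$$C=mf(k)+1,\qquad T=(m+2)C,\qquad x(u)=C+f(u),\qquad x_0(u)=2C-mf(u).$$
We claim that $x_0(u_0)+\sum_{i=1}^mx(u_i)=T$ if and only if $u_0=u_1=\dots=u_m$. Indeed, the equation says that $\sum_i(u_i-u_0)+mk\sum_i(u_i^2-u_0^2)=0$. The first sum is less than $mk$ in absolute value, so both sums vanish, and then $\sum_i(u_i-u_0)^2=0$. Also, if any of the $m+1$ summands are replaced by $0$, the total is less than $T$.

Choose $\rho=\lceil\log_2(2k^{m+1})\rceil$, and take $s$ and $z$ from the definition. Let $d=T+1$ if $z\ge1$, and $d=0$ otherwise. Every element has weight $sx$ with probability proportional to $g(x)z^x$, for a function $g$ that we now define. The element of the added stage has $g(x_0(u))=1$ for all $u$. An element that deletes $v$ has $g(x(u))=1$ for $u\ne v$, and $g(d)=z^{x(v)-d}\le1$. All other values of $g$ are $0$. The normalizing constant is $\sum_uz^{x(u)}$, whatever $v$ is. Hence, for some $\kappa$ independent of $S$,
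$$\Exp[\mu(w(S))]=\kappa\sum_{(x_e)_{e\in S}}\psi\Bigl(\sum_{e\in S}x_e\Bigr)\prod_{e\in S}g_e(x_e).$$
A tuple with sum $T$ does not use $d$, so these tuples contribute exactly $\iota(S)$ to the sum. There are at most $k^{m+1}$ other nonzero terms, each at most $2^{-\rho}$.

Now let $\mu(x)=1/(1+x)$. Put $Q=2m(k^m+1)$ and $\kappa=Q^{-m(k+1)}/m$. An element that deletes $v$ has weight $Q^{mu}$ with probability $Q^{u-k-1}$, for each $u\ne v$. With the remaining probability it has weight $Q^{m(k+2)}$. A realization in which all $m$ stages pick the same $u$ contributes between $\kappa/2$ and $\kappa$, and there are $\iota(S)$ of these. If the stages pick vertices that are not all equal, with maximum $u$, then the probability is at most $Q^{m(u-k-1)-1}$ and the utility is at most $Q^{-mu}$. Such a realization contributes at most $\kappa m/Q$. The realizations that use the weight $Q^{m(k+2)}$ contribute at most $\kappa m/Q$ together. These errors add up to at most $\kappa/2$.
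\end{proof}

\begin{proofof}{Theorem~\ref{thm:hard}}
By Lemma~\ref{lm:gadget}, an $\alpha$-approximate solution gives an $O(\alpha)$-approximate independent set: we return the undeleted vertices, or a single vertex if there are none. Since $N\le\poly(k)$, ratio $N^c$ for a small enough $c$ would give ratio $O(\sqrt k)$ for independent set.
\end{proofof}

\section{From Probabilities to Entropies}\label{sec:entropy}

In this section and the next, we work in setting (I) or (P). The \emph{level} of a value $v$ of $w_e$ is the integer $\ell_e(v)=\lceil-n\log_2p_e(v)\rceil$. Levels are polynomially bounded, and
\begin{equation}\label{eq:level}
\text{a realization of $S$ with total level $t$ has probability between $2^{-t/n}$ and $2\cdot2^{-t/n}$.}
\end{equation}
So it suffices to count realizations of a given total level. We replace $N$ by a fixed polynomial in $N$. We may then assume that $N$ is sufficiently large and bounds $n$, the support sizes and the integers attached to individual values. We write $\ent$ for Shannon entropy, with natural logarithms.

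\subsection{Counting Realizations}

The first lemma turns entropy into realizations, except for a few elements that may take fractional values.

\begin{lemma}\label{lm:count}
Let $d\ge1$ and $n\le N$. For $e=1,\dots,n$, let $q_e$ be a distribution on a set $A_e\subseteq\mathbb R^d$ of at most $N$ points. Let $m$ be the sum of the means of the $q_e$. There is a set $B$ of at most $d$ indices for which at least $N^{-O(d)}\exp(\sum_e\ent(q_e))$ tuples $(a_e)\in\prod_{e\notin B}A_e$ satisfy
$$m-\sum_{e\notin B}a_e\ \in\ \sum_{e\in B}\mathrm{conv}(A_e).$$
\end{lemma}
\begin{proof}
Let $G_{e,a}=-\ln E_{e,a}$, where the $E_{e,a}$ are independent exponential variables with mean $1$. For a fixed $\lambda\in\mathbb R^d$, the variable $E_{e,a}e^{-\lambda\cdot a}$ is exponential with rate $e^{\lambda\cdot a}$. Hence $a$ maximizes $G_{e,a}+\lambda\cdot a$ over $A_e$ with probability $e^{\lambda\cdot a}/Z_e$, where $Z_e=\sum_{a'\in A_e}e^{\lambda\cdot a'}$.

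Consider the linear program
$$\max\sum_{e,a}G_{e,a}y_{e,a}\quad\text{subject to}\quad y\ge0,\qquad\sum_ay_{e,a}=1\ \text{ for all }e,\qquad\sum_{e,a}y_{e,a}\,a=m .$$
It is feasible and bounded. Discard redundant rows among the last $d$, and take the first basis, in a fixed order, that is both primal and dual feasible. Its dual solution gives numbers $u_e$ and a vector $\lambda$, zero on discarded rows, such that $G_{e,a}+\lambda\cdot a\le u_e$, with equality on basic columns.

The basis has at most $n+d$ columns and at least one for each $e$. Let $B$ be the set of indices with two or more, and let $\beta$ be the set of their basic columns. Then $|B|\le d$ and $|\beta|\le2d$. For $e\notin B$, the unknown $u_e$ occurs in just one of the equalities. So the equalities in $\beta$ alone determine $\lambda$. That is, $\lambda$ is a function of $\beta$ and of the variables $G_{e,a}$ with $e\in B$.

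With probability at least $1/2$, all $|G_{e,a}|$ are at most $\ln(4N^2)$. There are $N^{O(d)}$ possibilities for $\beta$. So we can fix $\beta$, and the values $G_{e,a}$ for $e\in B$, such that the following event has conditional probability at least $N^{-O(d)}$: the basis yields $\beta$, and all $|G_{e,a}|\le\ln(4N^2)$. Now $\lambda$ is fixed. For $e\notin B$, let $a_e$ be the maximizer of $G_{e,a}+\lambda\cdot a$. These maximizers are independent.

On our event, the basic solution shows that $m-\sum_{e\notin B}a_e=\sum_{e\in B}b_e$, where $b_e$ is a convex combination of maximizers of $G_{e,a}+\lambda\cdot a$. Thus
$$\lambda\cdot b_e\ \ge\ \max_{a\in A_e}\lambda\cdot a-2\ln(4N^2)\ \ge\ \ln Z_e-O(\log N).$$
Therefore, any single tuple $(a_e)_{e\notin B}$ that occurs on the event has probability
$$\prod_{e\notin B}\frac{e^{\lambda\cdot a_e}}{Z_e}\ \le\ N^{O(d)}\exp\Bigl(\lambda\cdot m-\sum_{e=1}^n\ln Z_e\Bigr)\ \le\ N^{O(d)}\exp\Bigl(-\sum_{e=1}^n\ent(q_e)\Bigr).$$
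The last step uses $\ln Z_e\ge\ent(q_e)+\sum_aq_e(a)\,\lambda\cdot a$, which is Jensen's inequality. Dividing the probability of the event by this bound gives the claimed number of tuples.
\end{proof}

\subsection{Finding a Solution with Large Entropy}

Suppose each element has a list of at most $N$ \emph{options}. An option is a set of at most $N$ points. Each point of an option has a \emph{label} in $\{-N,\dots,N\}^k$ and a rational \emph{cost}. In setting (I), the costs are integers in $[0,N]$.

\begin{lemma}\label{lm:search}
Let $m\in\mathbb Z^k$ and $T\in\mathbb Q$ be given. Suppose there are a solution $S^*$, an option $O_e$ for each $e\in S^*$, and a nonempty set $\Omega\subseteq\prod_{e\in S^*}O_e$ of tuples with total label $m$ and total cost at most $T$. In time $N^{O(k)}$ we can find $S\in\calF$ and, for each $e\in S$, an option and a distribution $q_e$ on it, such that
$$\Bigl\|\sum_{e\in S}\Exp_{q_e}[\mathrm{label}]-m\Bigr\|_\infty\le\frac12,\qquad\sum_{e\in S}\Exp_{q_e}[\mathrm{cost}]\le T,\qquad\sum_{e\in S}\ent(q_e)\ge\ln|\Omega|-1 .$$
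\end{lemma}
\begin{proof}
Let $D=N^5$. We only use distributions whose probabilities are multiples of $1/D$. For $0\le i\le D$, fix an integer $\phi(i)$ within $1$ of $i\ln(D/i)$, with $\phi(0)=0$. The \emph{feature vector} of a distribution $q$ consists of $D\,\Exp_q[\mathrm{label}]$ and $\sum_x\phi(Dq(x))$. Its last coordinate is within $N$ of $D\,\ent(q)$. By dynamic programming over the points of each option, we find all attainable feature vectors of $e$, and for each a distribution of least expected cost. We replace $e$ by one parallel copy per feature vector.

For every possible total feature vector, we find a cheapest solution with that total. In setting (P), this is a dynamic program over the graph. In setting (I), we treat $D$ times the expected cost as one more coordinate. Among the solutions found that satisfy the first two conditions, we return one whose last feature coordinate is largest.

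It remains to exhibit a good candidate. The marginals of the uniform distribution on $\Omega$ have total expected label $m$, total expected cost at most $T$, and total entropy at least $\ln|\Omega|$. In each marginal, round the probabilities down to multiples of $1/D$ and give the leftover mass to a cheapest point. The expected cost does not increase. The total expected label moves by at most $2N^3/D\le1/2$ in each coordinate, and the total entropy changes by $O(N^2\ln D/D)$. This change and the errors of $\phi$ add up to less than $1$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:exponent}}
Let $S^*$ be optimal, and let $\Delta\ge6\log_2N$ be an integer. The \emph{band} of a value $v$ of $w_e$ is $\lfloor\ell_e(v)/(n\Delta)\rfloor$. A value in band $b$ has probability at most $2\cdot2^{-b\Delta}$. So the band $b_e$ of $w_e$ satisfies $\Exp[2^{b_e\Delta/2}]\le1+2N2^{-\Delta/2}\le1+1/n$. With $h=2(I+3)/\Delta$, Markov's inequality gives
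$$\Pr\Bigl[\sum_{e\in S^*}b_e\ge h\Bigr]\le3\cdot2^{-h\Delta/2}\le2^{-I}/2 .$$
At most $(n+1)^h$ vectors of bands have sum less than $h$. By \eqref{eq:level}, we can fix one such vector and a total level $t$ so that the set $\Omega$ of corresponding realizations with $w(S^*)\le T$ satisfies $|\Omega|2^{-t/n}\ge2^{-I}N^{-O(h+1)}$.

Apply Lemma~\ref{lm:search} with the bands as options, the levels as labels, the values as costs, and $m=t$. Then apply Lemma~\ref{lm:count} to the resulting distributions on the points $(\ell_e(v),v)\in\mathbb R^2$. Complete each tuple by giving every $e\in B$ the smallest value in its chosen band. The resulting realizations of $S$ have weight at most $T$ and total level at most $t+1+2n\Delta$. Hence
$$\Pr[w(S)\le T]\ \ge\ N^{-O(1)}|\Omega|\,2^{-t/n-2\Delta}\ \ge\ 2^{-I-O(\Delta+(I/\Delta)\log N)} .$$
The choice $\Delta=\lceil6\log_2N+\sqrt{I\log_2N}\rceil$ gives the bound. Since $I\le\poly(N)$, we can try all $\Delta$ and $t$. We compare the candidates, up to a constant factor, by the algorithm of~\cite{LS}.
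\end{proofof}

\section{Proof of Theorem~\ref{thm:quasi}}\label{sec:quasi}

Both cases of the theorem reduce to one counting problem. A \emph{point} is a pair $x=(c(x),w(x))\in\mathbb Z\times\mathbb Q$, whose coordinates are its \emph{code} and its \emph{weight}. We write $x\preceq y$ if $c(x)=c(y)$ and $w(x)\le w(y)$. Each element $e$ has a nonempty set $A_e$ of at most $N$ points, with codes in $[0,N]$. In setting (I), all points have weight $0$. For a given target $(t,T)$, let
$$\Omega(S)=\Bigl\{x\in\prod_{e\in S}A_e\ :\ \sum_{e\in S}x_e\preceq(t,T)\Bigr\}.$$
We write $x_D$ for the restriction of a tuple $x$ to $D$, and $x(D)=\sum_{e\in D}x_e$.

\begin{theorem}\label{thm:count}
In time $2^{O(\log^4N)}$ we can compute a list of solutions, one of which satisfies $|\Omega(S)|\ge2^{-O(\log^4N)}\max_{S'\in\calF}|\Omega(S')|$.
\end{theorem}

Let $S^*$ attain the maximum, and assume that $\Omega=\Omega(S^*)$ is nonempty.

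\subsection{Removing the Correlation}

The coordinates of a random tuple in $\Omega$ can be strongly dependent. In the gadget of Section~\ref{sec:hard}, any one of them determines all the others. However, little dependence remains after passing to an inverse polynomial fraction of $\Omega$.

\begin{lemma}\label{lm:product}
There is a set $\Omega'\subseteq\Omega$ with $|\Omega'|\ge|\Omega|/N^{O(1)}$ such that a uniformly random $X\in\Omega'$ satisfies $\sum_e\ent(X_e)-\ent(X)=O(\log N)$.
\end{lemma}
\begin{proof}
We may assume $|S^*|=2k$, by adding an element whose only point is $(0,0)$. In this proof $X$ is uniform on $\Omega$, and $\bar D=S^*\setminus D$.

First we bound the dependence between $X_D$ and $X_{\bar D}$. Let $\rk(x_D)$ be the number of $x'\in\prod_{e\in D}A_e$ with $x'(D)\preceq x(D)$. If the tuples of one total code are sorted by weight, the $i$th has $\rk\ge i$. So $\sum_{x_D}1/\rk(x_D)\le L$, where $L=N^{O(1)}$. By Jensen's inequality, $\ent(X_D)\le\Exp[\ln\rk(X_D)]+\ln L$. For $x\in\Omega$, any tuple counted by $\rk(x_D)$ combines with any tuple counted by $\rk(x_{\bar D})$ to give a member of $\Omega$. Thus $\rk(x_D)\rk(x_{\bar D})\le|\Omega|$, and
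\begin{equation}\label{eq:cut}
\ent(X_D)+\ent(X_{\bar D})\le\ln|\Omega|+2\ln L\qquad\text{for every }D\subseteq S^*.
\end{equation}

Next, order $S^*$ at random. Let $h_j$ be the expected entropy of the $j$th coordinate conditioned on the earlier ones. By symmetry, and since conditioning reduces entropy, $h_1\ge h_2\ge\cdots$. For a uniformly random $D$ of size $k$,
$$\Exp_D\sum_{e\in\bar D}\ent(X_e\mid X_D)=kh_{k+1}\le h_1+\dots+h_k=\Exp_D\,\ent(X_D).$$
The same holds with $D$ and $\bar D$ exchanged. By \eqref{eq:cut}, we can fix $D$ such that
\begin{equation}\label{eq:halves}
\sum_{e\in\bar D}\ent(X_e\mid X_D)+\sum_{e\in D}\ent(X_e\mid X_{\bar D})\le\ln|\Omega|+2\ln L .
\end{equation}

We now replace $X_D$ and $X_{\bar D}$ by a short summary. Given $X_D=x_D$, the tuple $X_{\bar D}$ is uniform on a set $F(x_D)$ of completions. Group the possible $x_D$ by their total code and by $\lfloor\log_{1+1/N}|F(x_D)|\rfloor$. There are $N^{O(1)}$ groups. Within a group, the sets $F(x_D)$ are nested. Let $\bar q_e$ be the marginals of the uniform distribution on the largest one. Then $\Pr[X_e=a\mid X_D=x_D]\le(1+1/N)\bar q_e(a)$ for all $x_D$ in the group and all $e\in\bar D$. Group the tuples $x_{\bar D}$ in the same way, and let $V$ be the pair of groups of $X_D$ and $X_{\bar D}$. Since $\bar q_e$ depends only on $V$,
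$$\ent(X_e\mid V)\le\Exp[-\ln\bar q_e(X_e)]\le\ent(X_e\mid X_D)+1/N\qquad\text{for }e\in\bar D,$$
and symmetrically for $e\in D$. By \eqref{eq:halves}, $\sum_e\ent(X_e\mid V)\le\ln|\Omega|+O(\log N)$.

Given $V=v$, the tuple $X$ is uniform on a subset $\Omega_v$ of $\Omega$. Also $\Exp[\ln|\Omega_V|]=\ln|\Omega|-\ent(V)$ and $\ent(V)=O(\log N)$. So both of the nonnegative quantities
$$\ln|\Omega|-\ln|\Omega_v|\qquad\text{and}\qquad\sum_e\ent(X_e\mid V=v)-\ln|\Omega_v|$$
have expectation $O(\log N)$. Take $\Omega'=\Omega_v$ for a $v$ that minimizes their sum.
\end{proof}

\subsection{Absorbers}

We set
$$r=\lceil2\log_2N\rceil,\qquad R=(2r+2)(2r+1).$$
Let $x,y\in\prod_{e\in S^*}A_e$. We call $C\subseteq S^*$ an \emph{absorber} for $(x,y)$ if the following holds. For every sum $d$ of at most $R$ vectors from $\{\pm(x_e-y_e):e\in S^*\setminus C\}$, with repetitions allowed, there is a tuple $x'\in\prod_{e\in C}A_e$ with $x'(C)\preceq x(C)+d$.

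\begin{lemma}\label{lm:absorber}
Let $X$ and $Y$ be independent samples from one product distribution on $\prod_{e\in S^*}A_e$. With probability at least $1-(2n+1)e^{-R}$, the pair $(X,Y)$ has an absorber of size $O(R\log N)$.
\end{lemma}
\begin{proof}
Condition on the unordered pairs $\{X_e,Y_e\}$. Then each $X_e$ is an independent uniform choice from its pair. All sets constructed below depend only on the pairs.

For $K\subseteq S^*$, let $\Sigma_K$ be the set of possible values of $X(K)$. Say that $K$ \emph{can move by} $d$ if some $s\in\Sigma_K$ has $s\preceq X(K)+d$. This event depends only on $X_K$. The \emph{slack} of $s\in\Sigma_K$ is $w(s)$ minus the least weight of a point of $\Sigma_K$ with code $c(s)$. Let $\sigma(K)$ be the largest number such that $X(K)$ has slack at least $\sigma(K)$ with probability at least $1/10$. Put $k=\lceil8\ln(nN+1)\rceil$ and $M=80R$. We choose $2M$ disjoint sets, which may be empty, in two phases.

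In the first phase, we choose $K'_1,\dots,K'_M$ in turn. Each maximizes $\sigma(K)$ among the sets $K$ of at most $k+1$ unused elements. Let $\sigma=\sigma(K'_M)$. Every $K'_i$ can move by $(0,-\sigma)$ with probability at least $1/10$. On the other hand, if $K$ consists of at most $k+1$ elements that are still unused, then $X(K)$ has slack greater than $\sigma$ with probability less than $1/10$.

In the second phase, we grow $K_1,\dots,K_M$ in turn, starting each from the empty set. Let $K$ be the current set and let $Z=c(X(K))$. If some unused $e$, with pair $\{a,a'\}$, is such that $Z+c(a)$ and $Z+c(a')$ have total variation distance more than $1/2$, we add $e$ to $K$. Otherwise $K$ is finished. An addition increases $\ent(Z)$ by the mutual information between $X_e$ and $Z+c(X_e)$. This is the average divergence of the two shifted laws from their mixture, which is at least $2(1/4)^2=1/8$ by Pinsker's inequality. Since $\ent(Z)\le\ln(nN+1)$, each $K_i$ has at most $k$ elements.

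Let $C$ be the union of the $2M$ sets, so $|C|=O(R\log N)$. Take $e\in S^*\setminus C$, let $a,a'$ be its pair in either order, and let $K=K_i$. We can couple two copies $s,s'$ of $X(K)$ so that $c(s'+a)=c(s+a')$ with probability at least $1/2$. If in addition $w(s'+a)>w(s+a')+\sigma$, then $s'+a$ has slack greater than $\sigma$ in $\Sigma_{K\cup\{e\}}$. By the first phase, and because $\Pr[X_e=a]\ge1/2$, this has probability at most $2/10$. So with probability at least $3/10$, we have $s'\preceq s+(a'-a)+(0,\sigma)$. That is, $K_i$ can move by $(a'-a)+(0,\sigma)$ with probability at least $3/10$.

We have found at most $2n+1$ vectors. For each of them, $M$ disjoint sets can independently move by it with probability at least $1/10$. The expected number that can is at least $8R$. By the Chernoff bound, fewer than $R$ can with probability at most $e^{-R}$. Suppose this happens for none of the vectors, and let $d=d_1+\dots+d_j$, with $j\le R$, be as in the definition of an absorber. We move $j$ distinct sets $K_i$ by $d_1+(0,\sigma),\dots,d_j+(0,\sigma)$, and $j$ distinct sets $K'_i$ by $(0,-\sigma)$. This gives the required tuple $x'$.
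\end{proof}

\begin{lemma}\label{lm:reference}
There is a tuple $y\in\prod_{e\in S^*}A_e$ such that, for at least $|\Omega|/N^{O(1)}$ tuples $x\in\Omega$, the pair $(x,y)$ has an absorber of size $O(\log^3N)$.
\end{lemma}
\begin{proof}
Let $\pi$ be the uniform distribution on the set $\Omega'$ of Lemma~\ref{lm:product}, and let $q$ be the product of its marginals. That lemma says that the Kullback--Leibler divergence $\mathrm{KL}(\pi\times q\,\|\,q\times q)=\mathrm{KL}(\pi\|q)$ is $O(\log N)$. For distributions $P,Q$ and an event $E$, the data processing inequality gives $P(E)\ln(1/Q(E))\le\mathrm{KL}(P\|Q)+\ln2$. Let $E$ be the failure event of Lemma~\ref{lm:absorber}. Then
$$(\pi\times q)(E)\le\frac{O(\log N)}{R-\ln(2n+1)}\le\frac12 .$$
So for some $y$, at least half of the tuples $x\in\Omega'$ have $(x,y)\notin E$.
\end{proof}

\subsection{The Algorithm}

The error left by Lemma~\ref{lm:count} is a fractional combination of differences, while an absorber cancels only integer combinations. We therefore express all differences in terms of $O(\log N)$ generators. In these coordinates, the error becomes a short integer vector.

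\medskip
\begin{proofof}{Theorem~\ref{thm:count}}
Fix $y$ as in Lemma~\ref{lm:reference}. Consider an $x\in\Omega$ with an absorber $C$ of size $O(\log^3N)$, and let $d_e=x_e-y_e$ for $e\in S^*\setminus C$.

\topic{Generators:}
Choose among the $d_e$ a maximal collection $g_1,\dots,g_\rho$ whose codes have distinct subset sums. Then $2^\rho\le2\rho N+1$, so $\rho\le r$. Call a point $d$ \emph{spanned} if $c(d)=\sum_ja_jc(g_j)$ for some $a\in\{-1,0,1\}^\rho$. Let $a(d)$ be the lexicographically first such vector, and define the number $\omega(d)$ by
$$d=\sum_ja_j(d)\,g_j+(0,\omega(d)).$$
By maximality, every $d_e$ is spanned. Let $\xi=\max_e|\omega(d_e)|$, or $0$ if $C=S^*$. Each of $\pm(0,\xi)$ is a sum of at most $r+1$ vectors $\pm d_e$. Since $C$ is an absorber and $R=(2r+2)(2r+1)$, we have the following property.
\begin{enumerate}
\item[($*$)] For every $u\in\mathbb Z^\rho$ with $\|u\|_\infty\le2r+2$, there is an $x'\in\prod_{e\in C}A_e$ with
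$$x'(C)\preceq x(C)-\sum_ju_jg_j-(0,(2r+2)\xi).$$
\end{enumerate}
The \emph{fingerprint} of $x$ consists of $C$, $x_C$, the generators, $\xi$, and $m=\sum_{e\in S^*\setminus C}a(d_e)\in[-n,n]^\rho$. Each generator is one of at most $N^3$ differences of input points, and $\xi$ is determined by one more such difference. So there are $2^{O(\log^4N)}$ possible fingerprints, and the algorithm tries all of them. One fingerprint is shared by a set $\Omega''$ of at least $2^{-O(\log^4N)}|\Omega|$ tuples. We fix it from now on, and note that ($*$) refers only to the fingerprint. Let
$$(t',T')=(t,T)-x(C)-\sum_jm_jg_j .$$

\topic{The search:}
The algorithm does not know $y$, so each element chooses its own reference point. An element $e\in U\setminus C$ has one option for every $b\in A_e$. It consists of the points $p\in A_e$ for which $p-b$ is spanned and $|\omega(p-b)|\le\xi$. In this option,
$$\mathrm{label}(p)=(0,\ c(b),\ a(p-b)),\qquad\mathrm{cost}(p)=w(b)+\omega(p-b).$$
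These definitions give
\begin{equation}\label{eq:lift}
p=(c(b),\mathrm{cost}(p))+\sum_ja_j(p-b)\,g_j .
\end{equation}
An element $e\in C$ has the single option $\{x_e\}$, with label $(1,0,\dots,0)$ and cost $0$. In setting (I), all costs are $0$.

If each $e\in S^*\setminus C$ takes the option $b=y_e$, then by \eqref{eq:lift} every tuple in $\Omega''$ has total label $(|C|,t',m)$ and total cost at most $T'$. We run the algorithm of Lemma~\ref{lm:search} for this target, in time $N^{O(\log N)}$, and put its solution $S$ on the list. Let $b_e$ and $q_e$ be the reference points and distributions that it chooses. The first two label coordinates are integers that are constant on each option, so their targets are met exactly. Thus $C\subseteq S$ and $\sum_{e\in S\setminus C}c(b_e)=t'$.

\topic{The count:}
For $e\in S\setminus C$, map each point $p$ of the chosen option to $(a(p-b_e),\mathrm{cost}(p))\in\mathbb R^{\rho+1}$. This map is injective by \eqref{eq:lift}. Apply Lemma~\ref{lm:count} to the images of the $q_e$, and complete each resulting tuple arbitrarily on $B$, within the chosen options. We get at least $N^{-O(r)}|\Omega''|$ distinct tuples $(p_e)_{e\in S\setminus C}$.

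Within an option, each coordinate of $a$ varies by at most $2$, and the cost varies by at most $2\xi$. Since $|B|\le r+1$, each of our tuples satisfies
$$\sum_ea(p_e-b_e)=m+u,\qquad\sum_e\mathrm{cost}(p_e)\le T'+(2r+2)\xi,$$
where $\|u\|_\infty\le2r+2+1/2$. As $u$ is an integer vector, $\|u\|_\infty\le2r+2$. By \eqref{eq:lift},
$$\sum_{e\in S\setminus C}p_e\ \preceq\ (t,T)-x(C)+\sum_ju_jg_j+(0,(2r+2)\xi).$$
The tuple $x'$ from ($*$) therefore extends $(p_e)$ to a member of $\Omega(S)$. Hence $|\Omega(S)|\ge N^{-O(r)}|\Omega''|\ge2^{-O(\log^4N)}|\Omega|$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:quasi}}
In setting (I), let $W$ be the largest value. Represent the value $v$ of $w_e$ by the point $(v+(nW+1)\ell_e(v),\,0)$. The total code of a realization determines both its total value and its total level. By \eqref{eq:level}, $\Exp[\mu(w(S))]$ is within a factor $2$ of a nonnegative combination of the counts $|\Omega(S)|$ for the polynomially many targets $(t,0)$. The coefficients do not depend on $S$. For the optimal solution, one term accounts for $\opt/N^{O(1)}$. We apply Theorem~\ref{thm:count} to every target, evaluate all listed solutions exactly by convolution, and return the best.

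In setting (P), first consider a threshold $T$. Represent $v$ by the point $(\ell_e(v),v)$. Then $\Pr[w(S)\le T]$ is within a factor $2$ of the sum over $t$ of $2^{-t/n}$ times the count for the target $(t,T)$. We proceed as before, and compare the solutions by the algorithm of~\cite{LS}.

Now let $\mu$ be nonincreasing. All possible values of $w(S)$ lie on a finite evenly spaced grid that starts at $0$ and whose points have polynomially many bits. The positive values of $\mu$ on this grid lie in $[2^{-P},2^P]$ for some $P=\poly(N)$. For each integer $j\in[-P,P]$ with $\mu(0)\ge2^j$, binary search finds the last grid point $T_j$ with $\mu(T_j)\ge2^j$. Then
$$\max_j\,2^j\Pr[w(S)\le T_j]\ \le\ \Exp[\mu(w(S))]\ \le\ \sum_j2^{j+1}\Pr[w(S)\le T_j].$$
We solve the threshold problem for every $j$, and return the solution with the largest estimate of $2^j\Pr[w(S)\le T_j]$. This loses a further factor $O(P)$.
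\end{proofof}

\section{Applications}\label{sec:app}

\topic{Stochastic Shortest Path:}
Let the graph be arbitrary, with vertex set $V$, and let $\mu$ be nonincreasing. Unroll the graph into an acyclic graph whose paths are the $s$-$t$ walks with fewer than $|V|$ edges. Give the copies of an edge independent weights. Every simple path appears with its true distribution. Conversely, removing the cycles from a walk leaves a simple path whose length is stochastically no larger. So Corollary~\ref{cor:ptas} and Theorems~\ref{thm:quasi} and~\ref{thm:exponent} hold for simple paths in general graphs when the utility is nonincreasing.

\topic{Stochastic Spanning Tree and Matching:}
The exact version has a deterministic pseudopolynomial algorithm for spanning trees~\cite{BP}, and a randomized one for perfect matchings~\cite{MVV}. Both allow parallel edges. So Theorem~\ref{thm:list} applies to arbitrary weights, and Theorems~\ref{thm:quasi} and~\ref{thm:exponent} apply to unary weights.

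\topic{Stochastic Knapsack with Random Sizes:}
Here we maximize a deterministic profit subject to $\Pr[w(S)\le1]\ge\gamma$. Let $\calF=2^U$, and let the exact algorithm be the dynamic program that returns a most profitable set of the given weight. In Lemma~\ref{lm:match}, and hence in Theorem~\ref{thm:list}, $S$ then has at least the profit of $S^*$. Testing the list as in Corollary~\ref{cor:ptas}, we find a set with at least the optimal profit and $\Pr[w(S)\le1+\epsilon]\ge(1-\epsilon)\gamma$. The running time is $N^{\poly(1/\epsilon)}$ for every $\gamma$, whereas~\cite{LD} requires $\gamma$ to be a constant.

\topic{Stochastic Knapsack with Random Profits:}
Here the sizes are deterministic, $w_e$ is a random profit, and we maximize $\Pr[w(S)\ge T]$ over the sets that fit. The exact version is solved by computing the least size for each total profit. Corollary~\ref{cor:ptas} gives a set that fits and has $\Pr[w(S)\ge(1-\epsilon)T]\ge(1-\epsilon)\opt$. The corresponding result in~\cite{LD} assumes $\opt=\Omega(1)$.

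\section{A Few Remarks}

\topic{The dependence on $\epsilon$:}
The hard instances for $\chi$ have, after scaling, integer weights and a polynomially bounded threshold. Relaxing that threshold by less than $1$ changes nothing. So the running time in Corollary~\ref{cor:ptas} cannot be polynomial in both $N$ and $1/\epsilon$ unless P $=$ NP.

\topic{The range $[0,T]$:}
One might hope to drop $T$ from Corollary~\ref{cor:ptas} and instead let each outcome $x$ move by $\epsilon x$. Such a move changes $1/(1+x)$ by only a constant factor, so Theorem~\ref{thm:hard} rules this out unless P $=$ NP.

\section{Conclusion}

Under the hypothesis that was known to give additive approximation schemes, a small relaxation of the threshold suffices for an approximation scheme with relative error. Without the relaxation, a polynomial loss is unavoidable, and in settings (I) and (P) a quasi-polynomial loss is achievable in quasi-polynomial time. We have not closed the gap between these two bounds. It remains open whether a polynomial ratio is achievable, and whether the ratio of Theorem~\ref{thm:quasi} can be reached in polynomial time.

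\end{document}
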